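\documentclass{amsart}
\usepackage{amssymb, amsfonts, amsthm}

\title{Weak separation without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\begin{document}

\begin{abstract}
Oh, Postnikov and Speyer proved that the maximal weakly separated collections
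in a positroid all have the same size, are connected by mutations, and
correspond to reduced plabic graphs. Their proof rests on a theory of planar
tilings.

We give a shorter proof of all three statements. An elementary argument with
lattice paths shows that the sets weakly separated from a given collection have
least upper bounds in the Gale order. It follows that replacing $n$ by $1$
turns a maximal collection into a maximal collection for a smaller positroid,
with exactly one member fewer. Purity follows by induction, with no use of
graphs or topology. The same induction gives mutation connectedness and the
correspondence with plabic graphs.
\end{abstract}

\maketitle

\section{Introduction}

Two $k$ element subsets $K$ and $L$ of $[n]=\{1,\dots,n\}$ are called
{\it weakly separated\/} if, with $[n]$ placed around a circle, some chord has
$K\setminus L$ on one side and $L\setminus K$ on the other. The notion comes
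from the work of Leclerc and Zelevinsky \cite{LZ} on quantum minors. Scott
\cite{Scott} showed that a collection of pairwise weakly separated sets has at
most $k(n-k)+1$ members. The {\it Purity Conjecture\/} of \cite{LZ,Scott}
asserts that every collection which is maximal by inclusion attains this bound.

Oh, Postnikov and Speyer proved the conjecture for all positroids. The
following three statements contain their main results
\cite[Theorems 1.3--1.5]{OPS}. Let $\I$ be a Grassmann necklace, with positroid
$\M$, decorated permutation $\pi$ and length $\ell(\I)$. The definitions are
recalled in Sections~\ref{sec:positroids} and~\ref{sec:plabic}.

\begin{theorem}\label{thm:purity}
Every maximal weakly separated collection inside $\M$ has $\ell(\I)+1$ members.
\end{theorem}

A {\it mutation\/} replaces $Sac$ by $Sbd$ in a collection containing $Sab$,
$Sbc$, $Scd$, $Sda$ and $Sac$, where $a,b,c,d\notin S$ are cyclically ordered.

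\begin{theorem}\label{thm:mutation}
Any two maximal weakly separated collections inside $\M$ are connected by
mutations. The mutations can be chosen so as never to remove a common member of
the two collections.
\end{theorem}

The second sentence is a refinement due to Oh and Speyer \cite{OS}.

\begin{theorem}\label{thm:plabic}
Sending a graph $G$ to its set $\F(G)$ of face labels gives a bijection from
the reduced plabic graphs with decorated permutation $\pi$, taken up to the
moves {\rm (M2)} and {\rm (M3)}, to the maximal weakly separated collections
inside $\M$.
\end{theorem}

The purpose of this paper is to give simpler proofs of these theorems. For the
deduction of the conjectures of Leclerc and Zelevinsky from them, see
\cite[Section 12]{OPS}.

Our main tool is the map $\sigma$ which replaces $n$ by $1$ in every set that
contains $n$ but not $1$. It preserves weak separation, and it identifies at
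most one pair of members of a weakly separated collection. The difficulty is to
show that a maximal collection does contain such a pair, and that its image is
again maximal. Both facts follow from the existence of least upper bounds,
Lemma~\ref{lem:join}.

The proof of Theorem~\ref{thm:purity} is self-contained and ends in
Section~\ref{sec:purity}. For the other two theorems we also use the basic
properties of plabic graphs listed in Section~\ref{sec:plabic}. Postnikov's
theorem on move equivalence is used once, to show that {\it every\/} reduced
graph yields a maximal collection. Theorems~\ref{thm:purity}
and~\ref{thm:mutation} do not depend on it.

\subsection{Earlier work}

The proof in \cite{OPS} attaches a two-dimensional complex to a collection,
embeds it in the plane, locates it by a winding number computation, and shows
that it has no holes by means of a long technical lemma
\cite[Lemma 10.1]{OPS}. None of these steps is needed here, nor is the
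decomposition of a positroid into connected components.

The closest precedent for our approach is the independent proof of the
conjectures of \cite{LZ} by Danilov, Karzanov and Koshevoy \cite{DKK1}. Its
central step is that a weakly separated collection of the largest possible size
is a lattice, and the idea of running an induction on such a property is
theirs. They obtain the lattice property from their theory of generalized
tilings, and this occupies much of their paper. Lemma~\ref{lem:join} applies to
arbitrary collections in arbitrary positroids and is proved directly. In
\cite{DKK2} the same authors give a short deduction of
Theorem~\ref{thm:purity} from the case $\M=\binom{[n]}{k}$, which they take as
known. Their induction, like ours, changes the length by one at each step, but
it runs in the opposite direction. Another tiling model appears in \cite{DKK3}.

Oh and Speyer \cite{OS} prove Theorem~\ref{thm:mutation} using the tilings of
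\cite{OPS}. In Section~\ref{sec:exchange} we borrow two of their ideas: to
freeze a subcollection in the induction hypothesis, and to compare two local
configurations through a collection containing both. The map $\sigma$ is a
variant of the shifting operation of extremal set theory \cite{EKR}, and
counting the collisions of a projection is in the spirit of the upper bound in
\cite{LZ}. The proof of Lemma~\ref{lem:join} imitates Perron's method in
potential theory. The bridges of Section~\ref{sec:final} are standard; see
\cite{ABCGPT,FWZ}.

\section{Notation}

We regard $[n]$ as cyclically ordered. We write $[a,b]$ for the cyclic interval
from $a$ to $b$, and $<_j$ for the linear order
$j<_j j+1<_j\dots<_j j-1$. We abbreviate $S\cup\{a\}$ by $Sa$, $aS$ or $S+a$,
and $S\setminus\{a\}$ by $S-a$. For sets $K$ and $L$ of the same size, the
\newword{Gale order} $\le_j$ is defined by
\[
K\le_j L \iff |K\cap[j,x]|\ge |L\cap[j,x]| \ \text{ for all } x\in[n].
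\]
We write $\le$ for $\le_1$.

\section{Weakly separated collections in positroids}\label{sec:positroids}

Two sets $K,L\in\binom{[n]}{k}$ \newword{cross} if there are cyclically ordered
$a,b,c,d$ with $a,c\in K\setminus L$ and $b,d\in L\setminus K$. Otherwise they
are \newword{weakly separated}, and we write $K\parallel L$.

List the symmetric difference of $K$ and $L$ in the order $<_j$, and cut it
into maximal blocks lying in $K$ or in $L$. Then $K\parallel L$ if and only if
there are at most three blocks. If $K<_jL$, the first block lies in $K$ and the
last in $L$. Hence
\begin{equation}\label{eq:blocks}
K\parallel L \text{ and } K\le_j L \iff
\text{all of } K\setminus L \text{ precedes all of } L\setminus K
\text{ in } <_j .
\end{equation}

We describe Grassmann necklaces by affine permutations, as in
\cite[Section 3]{KLS}. Let $f:\mathbb Z\to\mathbb Z$ be a bijection with
$f(i+n)=f(i)+n$ and $i\le f(i)\le i+n$. Its \newword{Grassmann necklace} is
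$\I=(I_1,\dots,I_n)$, where
\[
I_j=\{f(i) \bmod n \;:\; i<j\le f(i)\}.
\]
These sets have a common size $k$. The \newword{decorated permutation} $\pi$ is
$f$ modulo $n$, with each fixed point marked as a \newword{loop} if $f(i)=i$
and as a \newword{coloop} if $f(i)=i+n$. Thus $I_{j+1}=I_j-j+\pi(j)$ unless $j$
is a loop, in which case $I_{j+1}=I_j$. The \newword{positroid} and the
\newword{length} are
\[
\M=\Big\{K\in\tbinom{[n]}{k} : I_j\le_j K \text{ for all } j\Big\},
\qquad \ell(\I)=k(n-k)-\inv f .
\]
Here $\inv f$ counts the pairs $i<j$ with $i\in[n]$ and $f(i)>f(j)$. These
pairs are the alignments of \cite[Section 17]{Post}, including the degenerate
ones at fixed points.

\begin{definition}
A \newword{weakly separated collection inside} $\M$ is a family $\B$ of
pairwise weakly separated sets with $\I\subseteq\B\subseteq\M$. We call it a
\newword{collection} for short. We write $\B^\parallel$ for the family of all
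members of $\M$ which are weakly separated from every member of $\B$. So
$\B\subseteq\B^\parallel$, with equality exactly when $\B$ is maximal.
\end{definition}

The necklace itself is a collection. Indeed, only the elements
$i,i+1,\dots,j-1$ are removed on the way from $I_i$ to $I_j$, and only the
remaining ones on the way back, so \eqref{eq:blocks} gives $I_i\parallel I_j$
and $I_i\le_i I_j$.

All our inductions are on $n$ and, for fixed $n$, on $\ell(\I)$, which takes
finitely many values. A loop lies in no member of $\M$, and a coloop lies in
every member. Deleting such a point from the ground set therefore identifies
the collections inside $\M$ with those inside a positroid on $n-1$ points. The
length is unchanged, since $k(n-k)$ and $\inv f$ both drop by $k$ for a loop
and by $n-k$ for a coloop. When no points remain, the only collection is
$\{\emptyset\}$ and the length is $0$. So in an inductive step we may assume
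that $n\ge2$ and that $\pi$ has no fixed points.

\section{Least upper bounds}\label{sec:join}

Let $n\ge 2$. The \newword{height function} of $K\in\binom{[n]}{k}$ is
\[
h_K(x)=|\{a\in K: a>x\}|,\qquad x=0,1,\dots,n .
\]
Height functions are exactly the functions which go from $k$ down to $0$ in
steps of $0$ or $-1$. We have $K\le L$ if and only if $h_K\le h_L$. For
$t\ge1$ put
\[
\Lambda_t(K,L)=\{x : h_K(x)-h_L(x)\ge t\}\subseteq\{1,\dots,n-1\}.
\]
A \newword{segment} is a set of consecutive integers, possibly empty.

\begin{lemma}\label{lem:height}
Let $K,L\in\binom{[n]}{k}$.
\begin{enumerate}
\item $K\parallel L$ if and only if $\Lambda_t(K,L)$ and $\Lambda_t(L,K)$ are
segments for all $t\ge1$.
\item $K\in\M$ if and only if, for each $j\in[n]$, the function $h_{I_j}-h_K$
attains its maximum at $j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g=h_K-h_L$ vanishes at $0$ and $n$, so we may view it on the
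circle $\mathbb Z/n$. It steps down at the elements of $K\setminus L$ and up at
those of $L\setminus K$. Thus $K\parallel L$ says that $g$ rises once and falls
once around the circle, that is, every set $\{g\ge t\}$ is an arc. For $t\ge1$
this set is $\Lambda_t(K,L)$, and for $t\le0$ its complement is
$\Lambda_{1-t}(L,K)$. This proves (1).

For (2), the value of $h_{I_j}-h_K$ at $j-1$ minus its value at $x$ equals
$|I_j\cap[j,x]|-|K\cap[j,x]|$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $\B$ be a collection and let $\A\subseteq\B$ be nonempty. Call
$Y\in\B^\parallel$ an upper bound if $Y\ge A$ for all $A\in\A$. If there is an
upper bound, then there is an upper bound $X$ such that
\begin{enumerate}
\item[(a)] $X\le Y$ and $X\parallel Y$ for every upper bound $Y$;
\item[(b)] $1\in X$ if and only if $1$ lies in every member of $\A$, and
$n\in X$ if and only if $n$ lies in some member of $\A$.
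\end{enumerate}
\end{lemma}

We call $X$ the \newword{join} of $\A$.

\begin{proof}
Start with the set $X$ whose height function is $\max_{A\in\A}h_A$. It has the
following properties.
\begin{enumerate}
\item[(i)] $A\le X\le Y$ for all $A\in\A$ and all upper bounds $Y$, and (b)
holds.
\item[(ii)] $\Lambda_s(L,X)$ is a segment for all $L\in\B^\parallel$ and
$s\ge1$.
\item[(iii)] $\Lambda_s(I_j,X)$ is empty or contains $j-1$, for all $j$ and all
$s\ge1$.
\end{enumerate}
Here (b) is read off from $h_X(1)$ and $h_X(n-1)$, while (ii) and (iii) follow
from Lemma~\ref{lem:height} and $\Lambda_s(L,X)=\bigcap_A\Lambda_s(L,A)$.

Suppose that $\Lambda_t(X,N)$ is not a segment, for some $N\in\B$ and $t\ge1$.
Choose successive elements $x$ and $z$ of this set with $z>x+1$. The function
$h_X-h_N$ changes by at most one at each step, so it equals $t$ at $x$ and $z$,
and it is smaller between them. Replacing $h_X$ by $h_N+t$ between $x$ and $z$
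gives the height function of a set $X'>X$. We claim that $X'$ again satisfies
(i)--(iii).

If $Y$ is an upper bound, the segment $\Lambda_t(Y,N)$ contains $x$ and $z$, so
$X'\le Y$. The heights at $1$ and $n-1$ have not changed. This gives (i).

Fix $L\in\B^\parallel$ and $s\ge1$, and put $\Lambda=\Lambda_s(L,X)$ and
$\Lambda'=\Lambda_s(L,X')$. Then $\Lambda'\subseteq\Lambda$, and the two sets
differ only strictly between $x$ and $z$. On $\{x,\dots,z\}$, the set
$\Lambda'$ agrees with $\Lambda_{s+t}(L,N)$, which is a segment because
$L\parallel N$.

Suppose that $u<v<w$, with $u,w\in\Lambda'$ and $v\notin\Lambda'$. Then
$v\in\Lambda$, so $x<v<z$. The points $\max(u,x)$ and $\min(w,z)$ lie in
$\Lambda$, hence in $\Lambda'$, hence in $\Lambda_{s+t}(L,N)$. So $v$ lies in
this segment too, a contradiction. This gives (ii).

Now let $L=I_j$ and $u\in\Lambda'$. Then $j-1\in\Lambda$, and so
$j-1\in\Lambda'$ unless perhaps $x<j-1<z$. In that case the point of
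$\{x,\dots,z\}$ nearest to $u$ lies in $\Lambda'$, as before. So
$\Lambda_{s+t}(I_j,N)$ is nonempty, and it contains $j-1$ because $N\in\M$.
This gives (iii).

Repeat this step as long as possible. At the end all the sets $\Lambda_t(X,N)$
with $N\in\B$ are segments, so by (ii) the set $X$ is weakly separated from
$\B$. For an upper bound $Y$ the sets $\Lambda_t(X,Y)$ are empty, so (ii) also
gives $X\parallel Y$. Finally, $h_{I_j}-h_X$ attains its maximum at $j-1$. If
the maximum is positive, this is (iii). If it is zero, take an upper bound $Y$;
since $Y\in\M$, we have $h_X(j-1)\le h_Y(j-1)\le h_{I_j}(j-1)$. So $X\in\M$.
\end{proof}

\begin{example}
Let $\M=\binom{[5]}{2}$, $\B=\{12,23,34,45,15,13\}$ and $\A=\{15,23\}$. We
start with $X=25$, which crosses $N=13$, and $\Lambda_1(X,N)=\{1,3,4\}$. One
step gives the join $35$.
\end{example}

\section{Compression}\label{sec:compression}

In this section we assume that $n\ge2$ and that $\pi$ has no fixed points, so
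$0<k<n$. The letters $S$ and $T$ denote $k-1$ element subsets of
$\{2,\dots,n-1\}$. We call the sets $1T$ \newword{low}, the sets $Tn$
\newword{high}, and all other $k$ element sets \newword{neutral}. The
\newword{compression} $\sigma$ sends $Tn$ to $1T$ and fixes the low and neutral
sets.

\begin{lemma}\label{lem:types}
Compression preserves weak separation. Moreover:
\begin{enumerate}
\item If $K$ is neutral, then $K\parallel 1T$ if and only if $K\parallel Tn$.
Also, $1T\parallel 1T'$ if and only if $Tn\parallel T'n$.
\item $1T\parallel T'n$ if and only if $1T\parallel 1T'$ and $T\le T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compress two sets. If one is high and the other low, their symmetric difference
loses $1$ and $n$. If one is high and the other neutral, one of the adjacent
points $1,n$ takes the place of the other in it. Otherwise it does not change.
This proves the first claim and (1). In (2), the first block of the symmetric
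difference lies in $1T$ and the last in $T'n$. So the sets are weakly separated
exactly when $T\setminus T'$ precedes $T'\setminus T$, and \eqref{eq:blocks}
applies.
\end{proof}

Any member of $\I$ contains some $i$ without containing $i+1$. Our theorems are
invariant under rotation of $[n]$, so we may and do assume that {\it some
member of $\I$ is high}.

Put $a=f^{-1}(n)$ and $b=f^{-1}(n+1)$, so that $1\le a<n$ and $1<b\le n$. The
set $I_1$ is low, and we write $I_1=1T_1$. For $2\le j\le n$, we have
$n\in I_j$ exactly when $a<j$, and $1\in I_j$ exactly when $b<j$. Since some
$I_j$ is high, $a<b$. Hence {\it $I_j$ is low only for $j=1$}.

Let $f'$ be obtained from $f$ by exchanging the values $n$ and $n+1$,
periodically. It still satisfies $i\le f'(i)\le i+n$, and it has exactly one
new inversion, namely $(a,b)$. Exchanging $a$ and $b$ in the description above
shows that its necklace $\I'$ satisfies
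\[
I'_j=\sigma(I_j),\qquad \ell(\I')=\ell(\I)-1 .
\]
Let $\M'$ and $\pi'$ be the corresponding positroid and decorated permutation.

\begin{lemma}\label{lem:domain}
Let $K\in\binom{[n]}{k}$.
\begin{enumerate}
\item If $K\in\I^\parallel$, then $\sigma K\in\M'$.
\item If $\sigma K\in\M'$, then $K\in\M$.
\item A collection inside $\M'$ has no high member.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\ne1$, the points $n$ and $1$ are consecutive in $<_j$. By the proof
of Lemma~\ref{lem:types}, compression then preserves the right side of
\eqref{eq:blocks}, so $I'_j\le_j\sigma K$. For $j=1$ only the case $K=Tn$ needs
an argument, and there $T_1\le T$ by Lemma~\ref{lem:types}(2).

(2) We have $I_1=I'_1\le\sigma K\le K$. Let $j\ne1$. We need
$|K\cap[j,x]|\le|I_j\cap[j,x]|$ for all $x$. If $x\ne n$, then $[j,x]$ contains
both or neither of $n$ and $1$, so compression changes neither side and the
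inequality holds. Let $x=n$. Since $I_j$ is not low, either $n\in I_j$ or
$1\notin I_j$. In the first case the inequality follows from the one for
$[j,n]-n$, and in the second from the one for $[j,1]$.

(3) Choose $j$ with $I_j$ high, so that $j\ne1$ and $I'_j$ is low. If $K$ is
high, then $n\in K\setminus I'_j$ precedes $1\in I'_j\setminus K$ in $<_j$. By
\eqref{eq:blocks}, we cannot have both $I'_j\parallel K$ and $I'_j\le_jK$.
\end{proof}

Thus $\sigma$ takes collections inside $\M$ to collections inside $\M'$. We now
find the pair of sets which it identifies.

\begin{definition}
A set $S$ is a \newword{hinge} of a collection $\B$ inside $\M$ if $1S$ and
$Sn$ both lie in $\B^\parallel$.
\end{definition}

\begin{lemma}\label{lem:hinge}
Every collection $\B$ inside $\M$ has a hinge $S_0$ such that $S_0\le S$ and
$1S_0\parallel 1S$ for every hinge $S$ of $\B$. If $\B=\I$, then $S_0=T_1$. A
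maximal collection has exactly one hinge.
\end{lemma}

\begin{proof}
Let $\A$ consist of the low members of $\B$; it contains $I_1$. By
Lemma~\ref{lem:types}(2), any high member of $\I$ is an upper bound for $\A$.
So $\A$ has a join, which is a low set $1S_0$ by Lemma~\ref{lem:join}(b). If
$\B=\I$, this join is $I_1$.

The set $S_0n$ lies in $\M$ by parts (1) and (2) of Lemma~\ref{lem:domain}. By
Lemma~\ref{lem:types} it is weakly separated from the neutral and high members
of $\B$, because $1S_0$ is. It is also weakly separated from each low member
$1T$, because $1T\parallel 1S_0$ and $T\le S_0$. So $S_0$ is a hinge.

For any hinge $S$, the set $1S$ is an upper bound for $\A$ by
Lemma~\ref{lem:types}(2), so Lemma~\ref{lem:join}(a) applies to it. If $\B$ is
maximal, then $1S$ and $S_0n$ lie in $\B$, so also $S\le S_0$.
\end{proof}

Next we reverse the compression. Let $S$ be a hinge of $\I$. A collection $\D$
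inside $\M'$ \newword{splits} at $S$ if $1S\in\D$ and every $1T\in\D$ has
$T\le S$ or $T\ge S$. In that case put
\[
\D_S=\{K\in\D: K \text{ neutral}\}\cup\{1T\in\D: T\le S\}
\cup\{Tn: 1T\in\D,\ T\ge S\}.
\]

\begin{lemma}\label{lem:lift}
If $\D$ splits at $S$, then $\D_S$ is a collection inside $\M$, with
$\sigma(\D_S)=\D$ and $|\D_S|=|\D|+1$. It contains every $K$ such that
$\sigma K\in\D$, $K\parallel 1S$ and $K\parallel Sn$.
\end{lemma}

\begin{proof}
Since $\D$ has no high member, $1S$ has two preimages in $\D_S$ and every other
member of $\D$ has one. By Lemma~\ref{lem:types} the members of $\D_S$ are
pairwise weakly separated, and by Lemma~\ref{lem:domain}(2) they lie in $\M$.
The last sentence follows from Lemma~\ref{lem:types}(2), and it shows that
$\I\subseteq\D_S$.
\end{proof}

For a maximal collection $\C$ inside $\M$ with hinge $S$, let the
\newword{star} $\St(\C)$ consist of the members of $\C$ which contain $S$ or
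are contained in $1Sn$. Apart from $1S$ and $Sn$, these are neutral.

\begin{lemma}\label{lem:star}
Let $\C$ be a maximal collection inside $\M$, with hinge $S$. Every collection
$\D$ inside $\M'$ containing $\sigma(\St(\C))$ splits at $S$.
\end{lemma}

\begin{proof}
We have $I_2=T_1+\pi(1)$ and $I_n=1T_1n-\pi(n)$. If one of these is high, it
equals $T_1n$, and so $S=T_1$. Then we are done, because $1T_1$ is the least
member of $\M'$.

Otherwise $I_2$ contains neither of $1$ and $n$, and $I_n$ contains both. Each
is $\le T_1n\le Sn$. So $\{1S,I_2\}$ and $\{1S,I_n\}$ have joins $U$ and $V$.
These lie in $\C^\parallel=\C$, between $1S$ and $Sn$ in the Gale order. Hence
$h_U-h_{1S}$ and $h_V-h_{1S}$ take only the values $0$ and $1$, and each equals
$1$ on a segment. By Lemma~\ref{lem:join}(b), the first segment contains $1$
but not $n-1$, and the second contains $n-1$ but not $1$. In other words,
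\[
U=S+y,\qquad V=1Sn-p,\qquad\text{with } 1<y<n \text{ and } p\in S .
\]
So $U$ and $V$ are neutral members of $\St(\C)$, and they lie in $\D$.

Suppose that $1T\in\D$ and that $T$ is not comparable with $S$. Since
$1T\parallel1S$, the symmetric difference of $S$ and $T$ has three blocks in
the order $<_1$. The middle block is as large as the other two together, so it
has at least two elements. If it lies in $T$, choose $s<t<s'$ from the three
blocks with $t\ne y$. Then $1,s,t,s'$ show that $1T$ crosses $U$. If it lies in
$S$, choose $t<s<t'$ from the three blocks with $s\ne p$. Then $t,s,t',n$ show
that $1T$ crosses $V$. Both are impossible.
\end{proof}

\section{Proof of the Purity Conjecture}\label{sec:purity}

\begin{proposition}\label{prop:compress}
In the setting of Section~\ref{sec:compression}, let $\C$ be a maximal
collection inside $\M$, with hinge $S$. Then $\sigma\C$ is a maximal collection
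inside $\M'$, and $\C=(\sigma\C)_S$.
\end{proposition}

\begin{proof}
Let $\D\supseteq\sigma\C$ be a collection inside $\M'$. It splits at $S$ by
Lemma~\ref{lem:star}, and $\D_S\supseteq\C$ by Lemma~\ref{lem:lift}. As $\C$ is
maximal, $\D_S=\C$, and so $\D=\sigma\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:purity}]
After deleting fixed points and rotating, we are in the setting of
Section~\ref{sec:compression}. By Proposition~\ref{prop:compress},
Lemma~\ref{lem:lift} and induction, a maximal collection $\C$ satisfies
\[
|\C|=|\sigma\C|+1=\ell(\I')+2=\ell(\I)+1. \qedhere
\]
\end{proof}

\begin{example}
The maximal collection $\{12,23,34,45,15,13,35\}$ in $\binom{[5]}{2}$ has hinge
$\{3\}$. Its compression is $\{12,23,34,14,15,13\}$, which is maximal for the
necklace $(12,23,34,14,15)$.
\end{example}

From now on we use freely that a collection with $\ell(\I)+1$ members is
maximal. In particular, if $\D$ is maximal and splits at $S$, then $\D_S$ is
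maximal.

\section{Exchanges}\label{sec:exchange}

Two maximal collections differ by an \newword{exchange} if each has exactly one
member which is not in the other. We show in Section~\ref{sec:final} that every
exchange is a mutation.

\begin{proposition}\label{prop:exchange}
Let $\B$ be a collection inside $\M$. Any two maximal collections containing
$\B$ are connected by exchanges, through maximal collections containing $\B$.
\end{proposition}

\begin{proof}
We argue by induction, in the setting of Section~\ref{sec:compression}. Write
$\C\sim\widetilde\C$ for the relation to be proved. All maximal collections
inside $\M$ named below contain $\B$.

\smallskip
{\it Step 1: if $\St(\C)\subseteq\widetilde\C$, then $\C\sim\widetilde\C$.}
The two collections have the same hinge $S$. By
Proposition~\ref{prop:compress} and induction, $\sigma\C$ and
$\sigma\widetilde\C$ are connected by exchanges, through maximal collections
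$\D$ containing $\sigma(\B\cup\St(\C))$. Each $\D$ splits at $S$, and the
collections $\D_S$ form the required chain.

\smallskip
{\it Step 2: if $\C$ and $\widetilde\C$ have the same hinge $S$, then
$\C\sim\widetilde\C$.}
Any two $k$ element sets of the form $S+y$ or $1Sn-p$ are weakly separated.
Indeed, either they differ in at most one element, or their differences are
$\{y,p\}$ and $\{1,n\}$. So $\B\cup\St(\C)\cup\St(\widetilde\C)$ extends to a
maximal collection. Apply Step~1 twice.

\smallskip
{\it Step 3: lowering the hinge.}
Let $S_0$ be the hinge of $\B$ given by Lemma~\ref{lem:hinge}. Suppose that
$\C$ has hinge $S\ne S_0$. Among the hinges $S'$ of $\B$ with $S'<S$ and
$1S'\parallel1S$, choose one which is maximal in the Gale order. This is
possible because $S_0$ qualifies.

By Lemma~\ref{lem:types}, $\B\cup\{1S',S'n,Sn\}$ is a collection. Extend it to
a maximal collection $\C_1$. The members of $\St(\C_1)\setminus\{S'n\}$ are
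$1S'$ and some neutral sets weakly separated from $Sn$. So we can also extend
\[
\B\cup\big(\St(\C_1)\setminus\{S'n\}\big)\cup\{1S,Sn\}
\]
to a maximal collection $\C_2$. Then $\D=\sigma\C_2$ contains
$\sigma(\St(\C_1))$, so it splits at $S'$ as well as at $S$. We have
$\D_S=\C_2$. Put $\C_3=\D_{S'}$, a maximal collection containing $\B$ with
hinge $S'$.

If $1T\in\D$ and $S'<T<S$, then $1T\in\C_2$ and $Tn\in\C_3$. So $T$ is a hinge
of $\B$ with $1T\parallel1S$, contrary to the choice of $S'$. Therefore $\C_3$
is obtained from $\C_2$ by exchanging $1S$ for $S'n$. With Step~2, this gives
$\C\sim\C_2\sim\C_3$.

\smallskip
By repeating Step~3, we connect any $\C$ to a collection with hinge $S_0$. Now
Step~2 finishes the proof.
\end{proof}

The next lemma will let us recognize mutations. It includes the observation of
\cite{LZ,Scott} that mutations preserve weak separation.

\begin{lemma}\label{lem:local}
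Suppose that $X$ and $Y$ cross. Let $E$ be a nonempty set of pairs $(p,q)$ with
$p\in X$, $q\notin X$ and $X-p+q\parallel Y$. Suppose that each pair in $E$
shares its first entry with another pair in $E$, and likewise its second entry.
Then $|X\setminus Y|=2$ and $E=(X\setminus Y)\times(Y\setminus X)$.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be any cyclically ordered elements with $a,c\in X\setminus Y$ and
$b,d\in Y\setminus X$. Every $(p,q)\in E$ has $p\in\{a,c\}$ or $q\in\{b,d\}$.

Suppose that some first entry $p$ is not in $\{a,c\}$. Then both $(p,b)$ and
$(p,d)$ lie in $E$. The set $Y\setminus(X-p)$ has one more element than
$(X-p)\setminus Y$, so it contains some $e\ne b,d$. Say $e$ lies in the same
arc between $a$ and $c$ as $b$ does. Then $a,e,c,d$ show that $X-p+b$ crosses
$Y$, a contradiction.

So all first entries lie in $\{a,c\}$. Taking complements, all second entries
lie in $\{b,d\}$. Hence $E=\{a,c\}\times\{b,d\}$. A third element of
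$X\setminus Y$ could be used in place of $a$ or $c$, and would give a different
value for $E$. So there is no such element.
\end{proof}

\section{Plabic graphs}\label{sec:plabic}

We recall the definitions and the facts we need from
\cite[Sections 12 and 13]{Post}; see also \cite{FWZ}.

A \newword{plabic graph} is a graph embedded in a disc, with boundary vertices
$1,\dots,n$ in clockwise order and with black and white internal vertices.
Every component meets the boundary. Each boundary vertex $i$ lies on a single
edge, called \newword{leg} $i$. A leg ending at an internal vertex of degree
one is a \newword{lollipop}. A \newword{strand} is a path which turns as far
right as possible at black vertices and as far left as possible at white ones.
The strand starting at $i$ ends at $\pi_G(i)$, and a strand is named by its
endpoint. Black lollipops are loops of $\pi_G$, and white lollipops are
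coloops.

The graph is \newword{reduced} if no strand is a closed cycle, no strand uses
an edge twice except at a lollipop, and no two strands pass through two common
edges in the same order. This is the criterion of \cite[Theorem 13.2]{Post},
applied after subdividing the edges so that every shared edge counts as a
crossing.

There are three moves, each of which may be used in either direction:
\begin{enumerate}
\item[(M1)] reverse the colors of a square face whose vertices have degree
three and alternate in color;
\item[(M2)] contract an edge joining two vertices of the same color;
\item[(M3)] remove a vertex of degree two, merging its edges.
\end{enumerate}
As usual, moves leave lollipops alone and create no leaves. They preserve
reducedness and the decorated permutation. We call two graphs
\newword{equivalent} if they are related by (M2) and (M3). Each reduced graph
is equivalent to a unique \newword{contracted} one, in which adjacent internal
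vertices have opposite colors and no vertex has degree two.

\begin{theorem}[{\cite[Theorem 13.4]{Post}}]\label{thm:post}
Two reduced plabic graphs with the same decorated permutation are related by
the moves {\rm (M1)--(M3)}.
\end{theorem}

Following Scott \cite{Scott2}, we label each face of a reduced graph by the set
of strands which have that face on their left. Equivalent graphs have the same
labels. The boundary face between $j-1$ and $j$ is labeled by the member $I_j$
of the necklace of $\pi_G$.

Consider an edge, other than a lollipop, of a face labeled $X$. It carries two
strands $p\in X$ and $q\notin X$, and the face across it is labeled $X-p+q$. We
call $(p,q)$ the \newword{pair} of this edge at $X$. Each corner of the face is
followed by one strand, which has the face on its left at a white vertex and on
its right at a black one. Different corners at a vertex have different strands;
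otherwise, after splitting the vertex by (M2) if necessary, a strand would use
an edge twice. So at vertices of degree at least three we have the following
rule.
\begin{itemize}
\item[$(*)$] Two consecutive edges of a face which meet at a white vertex have
the same $p$ and different $q$. If they meet at a black vertex, they have the
same $q$ and different $p$.
\end{itemize}

In particular, the square in (M1) has a label $Sac$, and its four neighbors
have the labels $Sab$, $Sbc$, $Scd$, $Sda$. The move does not affect the
strands away from the square, so it changes no other label. By $(*)$, the new
label of the square is $Sbd$.

\section{Plabic graphs and maximal collections}\label{sec:final}

Call a reduced plabic graph with decorated permutation $\pi$ \newword{good} if
its faces have distinct labels and $\F(G)$ is a maximal collection inside $\M$.
We refer to the faces of a good graph by their labels.

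\begin{lemma}\label{lem:square}
Let $G$ be good, and let $\C=\F(G)$.
\begin{enumerate}
\item Any move applied to $G$ gives a good graph.
\item Any exchange in $\C$ is a mutation, and is realized by applying
{\rm (M1)} to a graph equivalent to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only (M1) needs attention. Suppose that it changes $Sac$ to $Sbd$. Since
$Sab\parallel Scd$ and $Sbc\parallel Sda$, the set $Sbd$ crosses $Sac$, and so
$Sbd\notin\C$. Apply Lemma~\ref{lem:local} with $X=Sbd$ and
$E=\{b,d\}\times\{a,c\}$. It shows that $Sac$ is the only member of $\C$ which
crosses $Sbd$.

A cyclic interval containing $b$ and $d$ also contains $a$ or $c$. So every
cyclic interval meets one of the four neighbors in at least as many elements as
it meets $Sbd$, and hence $Sbd\in\M$. The boundary labels are unchanged. Thus
the new labels are distinct and form a collection of the same size as $\C$.

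(2) Suppose that $X$ is exchanged for $Y$. Then $X$ crosses $Y$, because $\C$
is maximal. Also $X\notin\I$, so $X$ is an interior face. We may take $G$ to be
contracted. By $(*)$, the pairs of the edges of $X$ satisfy the hypotheses of
Lemma~\ref{lem:local}. So $X=Sac$ and $Y=Sbd$, with $a,b,c,d$ cyclically
ordered, and the neighbors of $X$ are $Sab$, $Sbc$, $Scd$, $Sda$. Thus the
exchange is a mutation.

By $(*)$, these four faces occur periodically as we walk around $X$. They occur
only once, since two disjoint faces cannot touch a third in alternating order
in the plane. So $X$ is a square. Use (M2) to make its vertices trivalent, and
apply (M1).
\end{proof}

\begin{lemma}\label{lem:bridge}
Some maximal collection inside $\M$ is the set of labels of a good graph which
is unique up to equivalence.
\end{lemma}

\begin{proof}
Fixed points correspond to lollipops, which may be deleted and restored. So we
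argue by induction in the setting of Section~\ref{sec:compression}. Let $\D$
and $G'$ be the collection and the graph which the lemma provides for $\M'$.
Since $1T_1$ is the least member of $\M'$, the collection $\D$ splits at $T_1$.
We show that $\D_{T_1}$ has the required property.

Add a \newword{bridge} to $G'$: put a black vertex on leg $n$ and a white
vertex on leg $1$, and join them by an edge running along the boundary. If one
of these legs was a lollipop, it is a loop at $n$ or a coloop at $1$. Its leaf
then has the color of the new vertex, and we contract the two. Call the result
$G$.

The strands ending at $n$ and $1$ now cross on the bridge and trade endpoints,
and the other strands are as before. These two strands share no edge in $G'$,
since such an edge would separate a low face from a high one. So $G$ is
reduced, with decorated permutation $\pi$. The labels of the old faces change
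by interchanging $1$ and $n$, and the new boundary face is labeled $1T_1$. Thus
$G$ is good and $\F(G)=\D_{T_1}$.

Conversely, let $H$ be a contracted good graph with $\F(H)=\D_{T_1}$. Its only
low face is $I_1$, and this face meets the boundary only between $n$ and $1$.
Its edges form a path from leg $1$, with pair $(1,\pi(1))$, to leg $n$, with
pair $(\pi(n),n)$. No neighbor is low, so every pair on the path has $p=1$ or
$q=n$. By $(*)$, an edge with a white end has $p=1$, and an edge with a black
end has $q=n$. So every edge of the path other than the legs has pair $(1,n)$.
Since consecutive pairs differ, the path is
\[
(1,\pi(1)),\quad \text{white vertex},\quad (1,n),\quad
\text{black vertex},\quad (\pi(n),n),
\]
with the first two items omitted if $\pi(1)=n$, and the last two omitted if
$\pi(n)=1$. Up to equivalence, then, $H$ is obtained by adding a bridge to a
graph $H'$, which has a lollipop for each omission. Removing the bridge only
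removes a crossing, so $H'$ is reduced. It has decorated permutation $\pi'$,
and its faces are labeled bijectively by $\D$. By induction $H'$ is equivalent
to $G'$, and so $H$ is equivalent to $G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mutation} and~\ref{thm:plabic}]
Let $\C_0$ be the collection of Lemma~\ref{lem:bridge}. By
Proposition~\ref{prop:exchange}, every maximal collection is connected to
$\C_0$ by exchanges. By Lemma~\ref{lem:square}, every maximal collection is
therefore $\F(G)$ for a good graph $G$, and every exchange is a mutation.
Theorem~\ref{thm:mutation} now follows from Proposition~\ref{prop:exchange},
with $\B$ the intersection of the two collections.

By Theorem~\ref{thm:post} and Lemma~\ref{lem:square}(1), every reduced graph
with decorated permutation $\pi$ is good. So the map in
Theorem~\ref{thm:plabic} is well defined and surjective.

Finally, suppose that $\F(G)=\F(H)$. Choose a chain of exchanges from this
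collection to $\C_0$, and realize it on both graphs by
Lemma~\ref{lem:square}(2). The resulting graphs are equivalent, by
Lemma~\ref{lem:bridge}. A square move at a given face is a reversible operation
on contracted graphs, so $G$ and $H$ are equivalent too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCGPT}
Nima Arkani-Hamed, Jacob Bourjaily, Freddy Cachazo, Alexander Goncharov,
Alexander Postnikov and Jaroslav Trnka.
\newblock \emph{Grassmannian Geometry of Scattering Amplitudes}.
\newblock Cambridge University Press, 2016.

\bibitem{DKK1}
Vladimir Danilov, Alexander Karzanov and Gleb Koshevoy.
\newblock On maximal weakly separated set-systems.
\newblock \emph{Journal of Algebraic Combinatorics} \textbf{32}, 497--531, 2010.

\bibitem{DKK2}
Vladimir Danilov, Alexander Karzanov and Gleb Koshevoy.
\newblock The purity of set-systems related to Grassmann necklaces.
\newblock \texttt{arXiv:1312.3121}

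\bibitem{DKK3}
Vladimir Danilov, Alexander Karzanov and Gleb Koshevoy.
\newblock Combined tilings and separated set-systems.
\newblock \texttt{arXiv:1401.6418}

\bibitem{EKR}
Paul Erd\H{o}s, Chao Ko and Richard Rado.
\newblock Intersection theorems for systems of finite sets.
\newblock \emph{Quarterly Journal of Mathematics} \textbf{12}, 313--320, 1961.

\bibitem{FWZ}
Sergey Fomin, Lauren Williams and Andrei Zelevinsky.
\newblock Introduction to Cluster Algebras. Chapter 7.
\newblock \texttt{arXiv:2106.02160}

\bibitem{KLS}
Allen Knutson, Thomas Lam and David Speyer.
\newblock Positroid varieties: juggling and geometry.
\newblock \emph{Compositio Mathematica} \textbf{149}, 1710--1752, 2013.

\bibitem{LZ}
Bernard Leclerc and Andrei Zelevinsky.
\newblock Quasicommuting families of quantum Pl\"ucker coordinates.
\newblock \emph{American Mathematical Society Translations, Series 2}
\textbf{181}, 85--108, 1998.

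\bibitem{OPS}
Suho Oh, Alexander Postnikov and David Speyer.
\newblock Weak separation and plabic graphs.
\newblock \emph{Proceedings of the London Mathematical Society} \textbf{110},
721--754, 2015. \texttt{arXiv:1109.4434}

\bibitem{OS}
Suho Oh and David Speyer.
\newblock Links in the complex of weakly separated collections.
\newblock \texttt{arXiv:1405.5191}

\bibitem{Post}
Alexander Postnikov.
\newblock Total positivity, Grassmannians, and networks.
\newblock \texttt{arXiv:math/0609764}

\bibitem{Scott}
J. Scott.
\newblock Quasi-commuting families of quantum minors.
\newblock \emph{Journal of Algebra} \textbf{290}, 204--220, 2005.

\bibitem{Scott2}
J. Scott.
\newblock Grassmannians and cluster algebras.
\newblock \emph{Proceedings of the London Mathematical Society} \textbf{92},
345--380, 2006.

\end{thebibliography}

\end{document}
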